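\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Nilp}{Nilp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}

\title[Transvections and the Gaiotto locus]{Transvections and the Gaiotto Locus for $\Sp_{2n}(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
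\subjclass[2020]{14H60, 14D20}
\keywords{Higgs bundles, Gaiotto loci, nilpotent cone, symplectic transvections}

\begin{document}

\begin{abstract}
Branco showed that the Gaiotto locus of the standard representation of $\Sp_{2n}(\C)$ is an irreducible component of the nilpotent cone, namely the closure of the downward flow from a copy of $\cU(\Sp_{2n-2}(\C))$. We give a short proof of this theorem. Its main point is that any two symplectic bundles with nonzero spinors belong to one family over the affine line. The downward flow is then determined by maximizing a sum of degrees, and the dimension is read off from the theta divisor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Consider a smooth connected complex projective curve $\Sigma$ of genus $g\geq2$, a square root $K^{1/2}$ of its canonical bundle, and an integer $n\geq2$. Write $\cM$ for the moduli space of semistable $\Sp_{2n}(\C)$-Higgs bundles on $\Sigma$, and $\Nilp\subset\cM$ for the zero fibre of the Hitchin map. A \emph{spinor} on a symplectic bundle $(V,\omega)$ is a section $\psi$ of $V\otimes K^{1/2}$. It defines the square-zero Higgs field
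\[
\psi\otimes\psi:V\to V\otimes K,\qquad x\mapsto\omega(\psi,x)\,\psi .
\]
The \emph{Gaiotto locus} $\cG\subset\Nilp$ is the Zariski closure of the set of stable Higgs bundles $(V,\psi\otimes\psi)$ with $\psi\neq0$.

Gaiotto \cite{Ga} attached such a locus to every symplectic representation. The symplectic geometry of these loci is treated in \cite{GR,Hi,Li}. Hitchin \cite{Hi} related them to determinant divisors and found that, for the standard representation in rank two, one obtains a component of the nilpotent cone. The higher-rank statement is due to Branco \cite[Theorem~9.11]{Br}, and first appeared in his thesis \cite[Chapter~8]{BrT}.

To formulate it, let $F$ be the symplectic Higgs bundle $K^{-1/2}\oplus K^{1/2}$ whose field comes from the spinor $(1,0)$. Thus the field is the identity map $K^{1/2}\to K^{-1/2}\otimes K$. Writing $\cU(G)$ for the moduli space of semistable $G$-bundles, put
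\begin{align*}
Z&=\{[F\oplus(U,0)]\mid U\in\cU(\Sp_{2n-2}(\C))\}\subset\cM,\\
Z^-&=\{[V,\Phi]\in\cM\mid \textstyle\lim_{\lambda\to\infty}[V,\lambda\Phi]\text{ exists and lies in }Z\}.
\end{align*}

\medskip
\noindent\textbf{Main theorem (Branco; Theorem~\ref{thm:main}).}
\emph{The locus $\cG$ is an irreducible component of $\Nilp$, and}
\[
\cG=\overline{Z^-}.
\]
\medskip

The argument in \cite{Br} first removes the zeros of $\psi$ by Beauville--Laszlo gluing. It then classifies nowhere-vanishing spinors by compatible pairs of extension classes, shows that the stack of these data is irreducible, and counts its parameters. Finally it appeals to Bia\l ynicki--Birula theory for the irreducibility of $Z^-$.

The proof below needs no classification, parameter count or Bia\l ynicki--Birula theory, and it uses no result of \cite{Br}. It has three steps.
\begin{enumerate}[(1)]
\item Two bundles with nonzero spinors are isomorphic away from finitely many points. Regluing by transvections therefore joins them in a family over $\A^1$. So $\cG$ is irreducible, and every nonempty open condition on $(V,\psi)$ cuts out a dense subset.
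\item The limit of a nilpotent Higgs bundle as $\lambda\to\infty$ is the graded object of a filtration maximizing $\sum_i\deg V_i$. Inspecting this filtration shows that every point of $Z^-$ comes from a spinor.
\item The irreducible variety $\cG$ strictly contains the theta divisor of $\cU(\Sp_{2n}(\C))$, so its dimension is at least that of $\cU(\Sp_{2n}(\C))$. As in \cite{Br}, the known dimension of the nilpotent cone finishes the proof.
\end{enumerate}

Step (1) develops the idea of \cite[Lemma~9.3]{Br}, where one transvection removes one zero. Regluing along unipotent subgroups is a classical way of connecting principal bundles, cf.\ \cite{DS}; for $\A^1$-connectedness of moduli of bundles without a spinor, see \cite{HY,DP}. Step (2) adapts Simpson's destabilizing modification \cite[Sections~3--4]{Si2} to the limit at infinity, where termination is immediate. It includes the strictly semistable points, at which some care is needed (Remark~\ref{rmk:fixed}). Step (3) is suggested by Hitchin's conormal picture \cite[Proposition~1]{Hi}, and the scaling argument in it also occurs in \cite[Proposition~6.4]{Br}.

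Section~\ref{sec:prelim} lists the standard facts that we use. Sections~\ref{sec:families} and~\ref{sec:flow} carry out the first two steps. Section~\ref{sec:component} contains the third step and the proof of the theorem.

\section{Higgs bundles and spinor pairs}\label{sec:prelim}

A symplectic Higgs bundle is semistable, respectively stable, if all its nonzero isotropic invariant subbundles have degree $\leq0$, respectively $<0$. Let $\cM_{\GL}$ be the moduli space of semistable Higgs vector bundles of rank $2n$ and degree zero, and set
\[
N=(g-1)\dim\Sp_{2n}(\C).
\]
We rely on the following facts.

\begin{enumerate}[(A)]
\item Semistability and stability are open in families. A family of semistable objects induces a morphism to the quasi-projective variety $\cM$, respectively $\cM_{\GL}$, and every point has a polystable representative. Two semistable Higgs vector bundles give the same point exactly when they have the same Jordan--H\"older factors. A symplectic Higgs bundle is semistable, or polystable, exactly when its underlying Higgs vector bundle is. Stable symplectic Higgs bundles have finite automorphism groups, and their isomorphism classes form an open subset of $\cM$. See \cite{Si1,GGM}.

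\item The projective variety $\cU(\Sp_{2n}(\C))$ has pure dimension $N$ \cite{Ra}. We regard it as the locus $\Phi=0$ in $\cM$.

\item In the moduli space of semistable bundles of rank $2n$ with trivial determinant, the condition $H^0(\Sigma,V\otimes K^{1/2})\neq0$ defines the support of an effective Cartier divisor \cite{DN}.

\item The stack of nilpotent $\Sp_{2n}(\C)$-Higgs bundles has dimension $N$. See \cite[Theorem~II.5]{Fa} or \cite[Proposition~8]{Gi}, which extend Laumon's theorem \cite{La} to all semisimple groups. Since stable objects have finite automorphism groups, the stable locus of $\Nilp$ therefore has dimension at most $N$.
\end{enumerate}

\begin{defin}
A \emph{pair} $(V,\psi)$ is a symplectic bundle of rank $2n$ with a nonzero spinor. It is \emph{good} if $\psi$ embeds $K^{-1/2}$ as a subbundle $L\subset V$, the symplectic bundle $L^\perp/L$ is semistable, and $(V,\psi\otimes\psi)$ is stable. We let
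\[
Y\subset X\subset\Nilp
\]
be the sets of points $[V,\psi\otimes\psi]$ given, respectively, by the good pairs and by all pairs whose Higgs bundle is semistable.
\end{defin}

From the definitions, $Y\subset\cG\subset\overline X$. Being good is an open condition in families, by (A) and the properness of $\Sigma$.

Good pairs exist. Indeed, $F$ is stable as a Higgs vector bundle, because its only invariant line subbundle is $K^{-1/2}$. Let $U$ be the orthogonal sum of $n-1$ pairwise non-isomorphic stable bundles of rank two with trivial determinant. Then $F\oplus(U,0)$ is an orthogonal sum of pairwise non-isomorphic stable Higgs vector bundles of degree zero. A nonzero invariant subbundle of degree $\geq0$ is a sum of some of these summands, so it is not isotropic. Hence the spinor of $F$ makes $F\oplus(U,0)$ a good pair.

\section{Families of pairs over the affine line}\label{sec:families}

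We start with linear algebra over the function field $k=\C(\Sigma)$.

\begin{lem}\label{lem:path}
Let $\gamma\in\Sp_{2n}(k)$ and $v\in k^{2n}$ satisfy $\omega(\gamma v,v)\neq0$. There is a matrix $\gamma_t\in\Sp_{2n}(k[t])$ with
\[
\gamma_0=1,\qquad\gamma_1=\gamma,\qquad\gamma_tv=(1-t)v+t\gamma v .
\]
\end{lem}

\begin{proof}
Write $T_{u,c}(x)=x+c\,\omega(u,x)u$ for a symplectic transvection with direction $u$. If $\omega(y,x)\neq0$, then
\begin{equation}\label{eq:segment}
T_{y-x,\;t/\omega(y,x)}(x)=(1-t)x+ty .
\end{equation}
In particular $\gamma=T_{\gamma v-v,\;1/\omega(\gamma v,v)}\,h$, where $h$ fixes $v$.

We claim that $h$ is a product of transvections with directions in $v^\perp$. Choose $f$ with $\omega(v,f)=1$, so that also $\omega(v,hf)=1$. Replacing $h$ by $T_{v,1}h$ adds $v$ to $hf$, so we may assume that $\omega(f,hf)\neq0$. By \eqref{eq:segment}, a transvection with direction $f-hf\in v^\perp$ takes $hf$ to $f$. We may thus assume that $h$ fixes both $v$ and $f$. It then lies in the symplectic group of $\{v,f\}^\perp$, and symplectic groups over a field are generated by transvections \cite[Chapter~III]{Ar}. This proves the claim.

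In the resulting factorization of $\gamma$, replace every $T_{u,c}$ by $T_{u,tc}$, and call the product $\gamma_t$. The factors coming from $h$ still fix $v$, and \eqref{eq:segment} gives the formula for $\gamma_tv$.
\end{proof}

\begin{prop}\label{prop:join}
Any two pairs $(V_0,\psi_0)$ and $(V_1,\psi_1)$ are the fibres at $0$ and $1$ of an algebraic family of pairs over $\A^1$.
\end{prop}

\begin{proof}
The group $\Sp_{2n}(k)$ is transitive on nonzero vectors. Hence the two pairs are isomorphic at the generic point of $\Sigma$, and so outside a finite nonempty set $S$. The semilocal ring of $\Sigma$ along $S$ is a principal ideal domain. On some Zariski neighbourhood $W$ of $S$ we can therefore choose a frame of $K^{1/2}$ and symplectic frames of $V_0$ and $V_1$. The spinors become vectors $v,w\in\cO(W)^{2n}$, and the isomorphism becomes a matrix $\gamma\in\Sp_{2n}(k)$ with $\gamma v=w$. Since $\Sp_{2n}(\C)$ spans the full matrix algebra, a constant change of the frame of $V_1$ ensures that $\omega(w,v)\neq0$.

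Take $\gamma_t$ from Lemma~\ref{lem:path}, and shrink $W$ around $S$ until the coefficients of $\gamma_t$ are regular on $W\setminus S$. Use $\gamma_t$ to glue the pullback of $V_0$ on $(\Sigma\setminus S)\times\A^1$ to the trivial symplectic bundle on $W\times\A^1$. The spinor $\psi_0$ on the first chart matches the regular section $(1-t)v+tw$ on the second. We obtain a global spinor, which is nonzero for every $t$ because it equals $\psi_0$ off $S$. The fibres at $t=0$ and $t=1$ are the given pairs.
\end{proof}

\begin{prop}\label{prop:irreducible}
The locus $\cG$ is irreducible, and $\cG=\overline X=\overline Y$.
\end{prop}

\begin{proof}
Given two points of $X$, join pairs representing them by Proposition~\ref{prop:join}. The parameters with semistable Higgs bundle form an open set $T\subset\A^1$ containing $0$ and $1$, and we get a morphism $T\to\cM$ with image in $X$. So any two points of $X$ lie in an irreducible subset of $X$. This prevents $X$ from being a union of two proper closed subsets, as one sees by choosing a point outside each of them. Thus $X$ is irreducible.

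Now take the second pair to be good. The good parameters form a nonempty open subset of $T$, which is dense, so the first point lies in $\overline Y$. Hence $X\subset\overline Y$, and the equalities follow from $Y\subset\cG\subset\overline X$.
\end{proof}

\section{The downward flow}\label{sec:flow}

By a filtration of $V$ we mean an increasing sequence $(V_i)_{i\in\Z}$ of subbundles, equal to $0$ for $i\ll0$ and to $V$ for $i\gg0$. Suppose that, for some $m\geq1$, a Higgs field $\Phi$ satisfies
\begin{equation}\label{eq:lower}
\Phi(V_i)\subset V_{i-m}\otimes K\qquad\text{for all }i.
\end{equation}
We call $E_i=V_i/V_{i-1}$ the piece of \emph{weight} $i$. The induced maps $E_i\to E_{i-m}\otimes K$ make $\gr V=\bigoplus E_i$ a graded Higgs bundle. For a subbundle $A_i\subset E_i$, we write $\widetilde A_i$ for its preimage in $V_i$. The first lemma is the usual Rees construction.

\begin{lem}\label{lem:rees}
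Let $V$ have rank $2n$ and degree zero. If $(V,\Phi)$ and $\gr V$ are semistable, then $\lim_{\lambda\to\infty}[V,\lambda\Phi]=[\gr V]$ in $\cM_{\GL}$. If moreover $(V,\Phi)$ is symplectic and $V_i^\perp=V_{-i-1}$ for all $i$, the same holds in $\cM$.
\end{lem}

\begin{proof}
The module $\bigoplus_it^iV_i\subset V[t,t^{-1}]$ is a vector bundle on $\Sigma\times\A^1$, on which $t^{-m}\Phi$ is regular. Its fibre is $(V,t^{-m}\Phi)$ at $t\neq0$ and $\gr V$ at $t=0$. In the symplectic case $\omega(V_i,V_j)=0$ for $i+j<0$, so $\omega$ extends to $t=0$, where it pairs $E_i$ perfectly with $E_{-i}$. Now apply (A).
\end{proof}

Recall that semistability and stability of a graded Higgs vector bundle can be tested on graded subbundles. Indeed, given an invariant subbundle $A$, let $A_i$ be the image of $A\cap\bigoplus_{j\leq i}E_j$ in $E_i$. Then $\bigoplus A_i$ is an invariant subsheaf with the rank and degree of $A$, and saturating it cannot lower its degree. By induction on the rank, a semistable graded Higgs bundle has a Jordan--H\"older series consisting of graded subbundles.

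\begin{lem}\label{lem:maximal}
A nilpotent semistable Higgs vector bundle $(V,\Phi)$ of degree zero has a filtration satisfying \eqref{eq:lower} with $m=1$ for which $\gr V$ is semistable.
\end{lem}

\begin{proof}
Filtrations satisfying \eqref{eq:lower} with $m=1$ exist: take the kernels of the powers of $\Phi$. For each of them the finite sum $\sum_i\deg V_i$ is an integer $\leq0$, because every $V_i$ is invariant. Choose one for which the sum is largest. If $A=\bigoplus A_i$ is a graded invariant subbundle of $\gr V$, then $(\widetilde A_i)$ is another such filtration, and
\[
\sum_i\deg\widetilde A_i=\sum_i\deg V_{i-1}+\deg A .
\]
Maximality gives $\deg A\leq0$.
\end{proof}

\begin{prop}\label{prop:sandwich}
There are inclusions $Y\subset Z^-\subset X$.
\end{prop}

\begin{proof}
For a good pair, take $V_{-2}=0$, $V_{-1}=L$, $V_0=L^\perp$, $V_1=V$ and $m=2$. Then $\gr V=F\oplus(L^\perp/L,0)$, and Lemma~\ref{lem:rees} gives the first inclusion.

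For the second, let $(V,\Phi)$ be a polystable representative of a point of $Z^-$. The characteristic polynomial of $\lambda\Phi$ converges as $\lambda\to\infty$, so $\Phi$ is nilpotent. Filter $V$ as in Lemma~\ref{lem:maximal}, and choose a graded Jordan--H\"older series of $\gr V$. By Lemma~\ref{lem:rees}, one factor $B/A$ is isomorphic to $F$, and the others are stable vector bundles of degree zero with zero field. Each of the latter is indecomposable, so it has a single weight. The field of $B/A$ is nonzero, so after shifting the indices this factor has weights $0$ and $1$, with
\begin{equation}\label{eq:factor}
B_0/A_0\cong K^{-1/2},\qquad B_1/A_1\xrightarrow{\ \sim\ }(B_0/A_0)\otimes K .
\end{equation}

The bundles $A_0$, $E_1/B_1$ and $E_i$ for $i\neq0,1$ are built from the other factors, so they have degree zero. As $\deg V=0$, all the invariant subbundles in the chain
\[
\cdots\subset V_{-2}\subset V_{-1}\subset\widetilde A_0\subset\widetilde B_1\subset V_1\subset V_2\subset\cdots
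\]
have degree zero. By polystability, the Higgs vector bundle $(V,\Phi)$ is isomorphic to the direct sum of the successive quotients. By \eqref{eq:lower}, the field vanishes on every quotient except $\widetilde B_1/\widetilde A_0$. On that one its image is $(\widetilde B_0/\widetilde A_0)\otimes K$, by the invariance of $B$ and \eqref{eq:factor}.

Thus $\Phi(V)=L\otimes K$, where $L$ is the image of a subbundle inclusion $\psi:K^{-1/2}\to V$. The identity $\omega(\Phi x,y)=-\omega(x,\Phi y)$ shows that $\Phi$ kills $L^\perp$. Both $\Phi$ and $\psi\otimes\psi$ are therefore given by nonzero maps from $V/L^\perp\cong K^{1/2}$ to $L\otimes K\cong K^{1/2}$. They agree after multiplying $\psi$ by a constant, so $[V,\Phi]\in X$.
\end{proof}

\section{The Gaiotto component}\label{sec:component}

Only a lower bound on the dimension is still missing.

\begin{lem}\label{lem:dimension}
The dimension of $\cG$ is at least $N$.
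\end{lem}

\begin{proof}
Let $\Theta\subset\cU(\Sp_{2n}(\C))$ be the locus where $H^0(\Sigma,V\otimes K^{1/2})\neq0$. It is nonempty: it contains $M\oplus M^{-1}\oplus\cO^{2n-2}$ for $M=K^{-1/2}(D)$, with $D$ effective of degree $g-1$. By (B) and (C), it is closed of dimension at least $N-1$.

Given $V\in\Theta$, choose a spinor $\psi\neq0$. The Higgs bundles $(V,t\psi\otimes t\psi)$ are all semistable because $V$ is, and they lie in $X$ for $t\neq0$. Letting $t\to0$ shows that $\Theta\subset\overline X=\cG$. The inclusion is strict, since $\cG$ contains stable points with nonzero Higgs field. As $\cG$ is irreducible by Proposition~\ref{prop:irreducible}, we get $\dim\cG>\dim\Theta\geq N-1$.
\end{proof}

\begin{thm}\label{thm:main}
For every $n\geq2$, the Gaiotto locus $\cG$ is an irreducible component of $\Nilp$, and $\cG=\overline{Z^-}$.
\end{thm}

\begin{proof}
Take closures in $Y\subset Z^-\subset X$. By Proposition~\ref{prop:irreducible}, we find that $\overline{Z^-}=\cG$ and that this set is irreducible. Let $C$ be an irreducible component of $\Nilp$ containing it. The stable points of $C$ form a nonempty open subset, so $\dim C\leq N$ by (D). Lemma~\ref{lem:dimension} now forces $\cG=C$.
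\end{proof}

We end with a comment that plays no part in the proof.

\begin{rmk}\label{rmk:fixed}
In \cite[Lemma~9.2]{Br} it is asserted that $Z$ is a connected component of the fixed locus of $\C^\times$. This fails because of the strictly semistable points of $Z$, which is one reason for proving $Z^-\subset X$ directly. Here is an example with $n=2$; for larger $n$, add trivial summands.

Fix a reduced effective divisor $D$ of degree $g-1$. Given $\alpha\in\Pic^0(\Sigma)$ and an isomorphism $\epsilon:\alpha|_D\to\alpha^{-1}|_D$, let $Q\subset(\alpha\oplus\alpha^{-1})\otimes K^{1/2}$ be the sheaf of sections $(a,b)$ with $\epsilon(a|_D)=b|_D$. It has degree $g-1$. The quadratic form $ab$ gives a symmetric injection $\Phi:Q\to Q^*\otimes K$. We obtain an irreducible family of symplectic Higgs bundles $(Q\oplus Q^*,\Phi)$, each isomorphic to all its rescalings.

For $(\alpha,\epsilon)=(\cO,1)$, the bundle $Q$ is the orthogonal sum of $K^{1/2}$ and the degree-zero line bundle $K^{1/2}(-D)$. This member is semistable and defines a point of $Z$. Now let $\alpha^2\not\cong\cO$. A line subbundle of $Q$ of degree $g-1$ would be one of the summands $\alpha^{\pm1}\otimes K^{1/2}$, and neither lies in $Q$. So $\ker\Phi=Q^*$ has no nonzero subbundle of degree zero. For a semistable member, the first Jordan--H\"older factor thus has nonzero field, and by self-duality so does the last. A point of $Z$ has at least two factors, of which only one has nonzero field. Hence the general member is a fixed point outside $Z$.
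\end{rmk}

\end{document}
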